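\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Gt}{\mathcal{G}_{\mathrm{tree}}}
\newcommand{\Gf}{\mathcal{G}_{\mathrm{forest}}}
\newcommand{\inv}{^{\langle -1\rangle}}
\DeclareMathOperator{\wt}{wt}

\title[Grassmannian trees and forests without signs]
{Grassmannian trees and forests without signs: A direct count,
with an application to the momentum amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Contracted Grassmannian forests are planar forests whose internal vertices
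carry a helicity, and in which no two white vertices and no two black vertices
are adjacent. Moerman and Williams enumerated them by size, helicity and
dimension. Their proof evaluates a signed sum over all forests, contracted or
not, by means of two variants of the Exponential Formula. We give a short,
self-contained proof which counts the contracted forests directly and involves
no cancellation. The adjacency condition is handled by one bijection, which
detaches the first child of a root.

These forests conjecturally label the strata of the momentum amplituhedron. We
also shorten the computation showing that the resulting Euler characteristic
is $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tree-level scattering amplitudes in $\mathcal N=4$ super Yang--Mills theory can
be described by certain images of the totally nonnegative Grassmannian. The
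first of these was the \emph{amplituhedron} of Arkani-Hamed--Trnka \cite{AT}.
Its counterpart in momentum space is the \emph{momentum amplituhedron}
$\M_{n,k}$ of Damgaard--Ferro--{\L}ukowski--Parisi \cite{DFLP}.
Ferro--{\L}ukowski--Moerman \cite{FLM} proposed a list of the boundary strata of
$\M_{n,k}$. Moerman--Williams \cite{MW} expressed this list in terms of
\emph{contracted Grassmannian forests}, a class of Postnikov's Grassmannian
graphs \cite{Pos}, and their main theorem gives the generating functions of
these forests and of their component trees.

The obstacle to counting these objects is that the decorations of neighboring
vertices are not independent: two white vertices may not be adjacent, nor may
two black ones. The proof in \cite{MW} drops this condition, gives each white or
black vertex of degree $d$ the sign $(-1)^{d-1}$, and evaluates the signed sum
with an Exponential Formula for planar trees. It must then show that the signed
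sum is the desired count. For this, the trees are grouped into refinement
classes. One needs that each class has a unique contracted member, that helicity
and dimension are constant on classes, and that the signs in a class add up to
$1$. The last fact rests on a second application of the formula for planar
trees. Speicher's theorem on noncrossing partitions \cite{Spe} then leads from
trees to forests. We know of no other proof; the later account \cite{Moe} refers
back to this one.

In this note we prove the full theorem (Theorem~\ref{thm:main}) while keeping
the adjacency condition throughout. Let $A$ count rooted contracted trees, and
let $W$, $B$ and $G$ count those with a white, black and generic root. Then
\[
x=A-W-B-G,\qquad W=q(A-W)A,\qquad B=yq(A-B)A,
\]
and $G$ is a product of two geometric series in $A$. The first equation thus
expresses $x$ as a rational function of $A$, and this is the function whose
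compositional inverse appears in the theorem. The signed sum, the refinement
classes and the three facts about them are not needed, and neither is a general
formula for planar trees.

The devices we use are known. Decomposition at the root is classical, and it is
also how the formula for planar trees is proved in \cite{MW}. Splitting off the
first part is how Albert--Atkinson--Klazar \cite[Section~1]{AAK} treat direct
and skew sums of permutations, and their argument is the model for
Lemma~\ref{lem:branch}. Fu--Lin--Zeng \cite[Section~2]{FLZ} use a weighted
version to count separable permutations by descents. By
Parisi--Sherman-Bennett--Williams \cite[Section~12]{PSW}, that problem is
equivalent to the case of trees with no generic vertex. To pass from trees to
forests we remove the first component, as in the standard proof of Speicher's
theorem \cite[Lecture~10]{NS}. Our contribution is the observation that the
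first-part decomposition applies to all contracted Grassmannian trees and
respects both statistics, which makes the cancellation argument unnecessary.

The note is organized as follows. Section~\ref{sec:lagrange} proves the case of
Lagrange inversion that we use, so that no result has to be quoted.
Section~\ref{sec:forests} defines Grassmannian trees and forests and proves the
theorem. Section~\ref{sec:momentum} gives the application to the momentum
amplituhedron, and Appendix~\ref{sec:data} lists the first few coefficients.

\section{Lagrange Inversion}\label{sec:lagrange}

All series are formal power series in $x$ over $\mathbb Q[y,q]$, and composition
and differentiation refer to $x$. The series of the form $x+O(x^2)$ are a group
under composition, and $f\inv$ denotes the inverse of $f$. In particular, either
of the equations $f(g(x))=x$ and $g(f(x))=x$ implies $g=f\inv$.

The next lemma is classical. The induction below is essentially that of
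Surya--Warnke \cite{SW}; see also \cite[Section~4.2]{Ges}.

\begin{lemma}\label{lem:lagrange}
Let $\varphi$ and $H$ be series with constant term $1$ such that
$H=\varphi(xH)$. Then $xH=(x/\varphi)\inv$, and for $n\ge0$ and $j\ge1$,
\[
[x^n]H^j=\frac{j}{n+j}\,[x^n]\varphi^{n+j}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $xH/\varphi(xH)=x$. For the second we use
induction on $n$, for all $j$ at once. Both sides are $1$ when $n=0$. Let
$n\ge1$ and write $\varphi^j=\sum_i c_ix^i$, so that $H^j=\sum_i c_ix^iH^i$.
By the induction hypothesis,
\[
[x^n]H^j=\sum_{i=1}^n c_i\,\frac in\,[x^{n-i}]\varphi^n
=\frac1n[x^{n-1}](\varphi^j)'\varphi^n
=\frac{j}{n(n+j)}[x^{n-1}](\varphi^{n+j})',
\]
which equals $\frac{j}{n+j}[x^n]\varphi^{n+j}$.
\end{proof}

\section{Grassmannian trees and forests}\label{sec:forests}

In this section we recall the objects and statistics of \cite[Section~3]{MW},
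and then carry out the enumeration.

\subsection{Helicity and dimension}

\begin{definition}
A \emph{Grassmannian forest} is a finite acyclic graph embedded in a disk,
considered up to isotopy, with the following properties.
\begin{itemize}
\item It meets the boundary circle in $n$ \emph{boundary vertices}
$b_1,\dots,b_n$, listed clockwise, each of degree $1$. The other vertices are
\emph{internal}.
\item Every component contains a boundary vertex, and no vertex has degree $2$.
\item Each internal vertex $v$ has an integer \emph{helicity} $h(v)$. If $v$ is
a \emph{boundary leaf}, meaning that it has degree $1$ and its neighbor is a
boundary vertex, then $h(v)\in\{0,1\}$. Otherwise $1\le h(v)\le\deg(v)-1$, which
forces $\deg(v)\ge3$.
\end{itemize}
A \emph{Grassmannian tree} is a Grassmannian forest with exactly one component.
An internal vertex is \emph{white} if $h(v)=1$, \emph{black} if
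$h(v)=\deg(v)-1$, and \emph{generic} otherwise. A forest is \emph{contracted} if
no edge joins two white vertices or two black vertices.
\end{definition}

In \cite{MW}, ``contracted'' means maximal under the operation of contracting
such edges. This is the same condition, since any such edge can be contracted.

\begin{definition}
Let $F$ be a Grassmannian forest with $n$ boundary vertices. Its
\emph{helicity} is
\[
h(F)=\frac n2+\sum_v\Bigl(h(v)-\frac{\deg(v)}2\Bigr),
\]
where here and below $v$ runs over the internal vertices. We say that $F$ has
\emph{type} $(h(F),n)$. Put $m(v)=2\deg(v)-4$ if $v$ is generic, and
$m(v)=\deg(v)-1$ if not. The \emph{mom-dimension} of a tree $T$ with $n$
boundary vertices is
\[
\dim_\M(T)=\begin{cases}n-1,&n\le2,\\ 1+\sum_v(m(v)-1),&n\ge3,\end{cases}
\]
and $\dim_\M(F)$ is the sum of $\dim_\M(T)$ over the components $T$ of $F$.
The \emph{weight} of $F$ is $\wt(F)=x^ny^{h(F)}q^{\dim_\M(F)}$. It is the
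product of the weights of the components.
\end{definition}

\begin{remark}\label{rem:weight}
A tree containing a boundary leaf has just one edge. There are two such trees,
of weights $x$ and $xy$. In any other tree $T$, all internal vertices have
degree at least $3$, and counting edges gives $\sum_v(\deg(v)-2)=n-2$. Hence
$n\ge2$, there is no internal vertex when $n=2$, and $h(T)=1+\sum_v(h(v)-1)$.
For all $n\ge2$ we therefore have
\begin{equation}\label{eq:weight}
\wt(T)=xyq\cdot x^{n-1}\prod_v y^{h(v)-1}q^{m(v)-1}.
\end{equation}
\end{remark}

\subsection{Enumerating contracted trees and forests}

Let $\Gt$ and $\Gf$ be the sums of the weights of all contracted Grassmannian
trees and of all contracted Grassmannian forests, the empty forest having weight
$1$. So the coefficient of $x^ny^kq^r$ counts those of type $(k,n)$ and
mom-dimension $r$.

\begin{theorem}[Moerman--Williams \cite{MW}]\label{thm:main}
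Let
\begin{equation}\label{eq:C}
C(x)=\frac{x\bigl(1-x(1+y)q^2-x^2yq^2(1+q-q^2)-x^4y^2q^5(1+q)\bigr)}
{(1+xq)(1+xyq)(1-xq^2)(1-xyq^2)}.
\end{equation}
Then
\begin{align}
\Gt&=x\bigl(1+y+yq\,C\inv(x)\bigr),\label{eq:tree}\\
x\,\Gf&=\Bigl(\frac{x}{1+\Gt}\Bigr)\inv,\label{eq:forest}\\
[x^n]\,\Gf&=\frac1{n+1}[x^n]\,(1+\Gt)^{n+1}\qquad(n\ge0).\label{eq:coeff}
\end{align}
\end{theorem}

Take a contracted tree with $n\ge2$, delete $b_1$, and root what remains at the
neighbor of $b_1$. We call the result a \emph{branch}. Thus a branch is an
arbitrary rooted plane tree, possibly a single leaf, in which
\begin{itemize}
\item each non-leaf vertex has $c\ge2$ ordered children and a helicity
$1\le h\le c$, and is white if $h=1$, black if $h=c$, and generic otherwise;
\item no white vertex has a white child, and no black vertex has a black child.
\end{itemize}
We call a branch white, black or generic if its root is. The weight of a branch
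is the product of a factor $x$ for each leaf and a factor $y^{h(v)-1}q^{m(v)-1}$
for each other vertex $v$. Since $\deg(v)=c+1$, this factor is
\begin{equation}\label{eq:local}
q^{c-1}\ \text{ (white)},\qquad (yq)^{c-1}\ \text{ (black)},\qquad
y^{h-1}q^{2c-3}\ \text{ (generic)}.
\end{equation}
Let $A=x+O(x^2)$ be the total weight of all branches. By
Remark~\ref{rem:weight},
\begin{equation}\label{eq:GA}
\Gt=x(1+y+yqA).
\end{equation}

\begin{lemma}\label{lem:branch}
The total weights of the white, black and generic branches are
\[
W=\frac{qA^2}{1+qA},\qquad B=\frac{yqA^2}{1+yqA},\qquad
G=\frac{yq^3A^3}{(1-q^2A)(1-yq^2A)}.
\]
\end{lemma}

\begin{proof}
Let $S$ be a branch which is not white, and let $S'$ be any branch. If $S'$ is
white, attach $S$ to its root as a new first child. If not, make $S$ and $S'$
the first and second child of a new white root. In both cases we obtain a white
branch, whose weight is $q\wt(S)\wt(S')$ by \eqref{eq:local}. Each white branch
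arises exactly once: to recover $(S,S')$, detach the first child of the root,
and delete the root if only one child remains. Hence $W=q(A-W)A$.

The same bijection works for black branches, keeping the helicity of the root
equal to its number of children. The extra factor is now $yq$, so $B=yq(A-B)A$.
Solving these two linear equations gives $W$ and $B$.

A generic root places no restriction on its children. The condition
$2\le h\le c-1$ says that $h=j+2$ and $c=i+j+3$ with $i,j\ge0$. So
\[
G=\sum_{i,j\ge0}y^{j+1}q^{2i+2j+3}A^{i+j+3}
=\frac{yq^3A^3}{(1-q^2A)(1-yq^2A)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The only branch which is not white, black or generic is the single leaf.
Therefore $x=A-W-B-G$, and Lemma~\ref{lem:branch} turns this into
\begin{equation}\label{eq:xA}
x=\frac{A(1-yq^2A^2)}{(1+qA)(1+yqA)}-\frac{yq^3A^3}{(1-q^2A)(1-yq^2A)}.
\end{equation}
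Over the common denominator, the numerator is $A$ times
\begin{multline*}
(1-yq^2A^2)\bigl(1-(1+y)q^2A+yq^4A^2\bigr)
-yq^3A^2\bigl(1+(1+y)qA+yq^2A^2\bigr)\\
=1-(1+y)q^2A-yq^2(1+q-q^2)A^2-y^2q^5(1+q)A^4.
\end{multline*}
So $x=C(A)$, that is, $A=C\inv$. Now \eqref{eq:tree} is \eqref{eq:GA}.

In a nonempty contracted forest, let $T$ be the component of $b_1$, and let $d$
be its number of boundary vertices. Then $T$ cuts the disk into $d$ regions, one
along each arc between successive boundary vertices of $T$. The rest of the
forest consists of one contracted forest in each region. These $d$ forests may
be empty, and they can be chosen freely and independently. Weights multiply over
components, so
\begin{equation}\label{eq:first}
\Gf=1+\sum_{d\ge1}\bigl([x^d]\Gt\bigr)\,x^d\,\Gf^{\,d}=1+\Gt(x\,\Gf).
\end{equation}
Lemma~\ref{lem:lagrange}, with $\varphi=1+\Gt$, $H=\Gf$ and $j=1$, gives
\eqref{eq:forest} and \eqref{eq:coeff}.
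\end{proof}

\begin{remark}
A forest without generic vertices is called \emph{plabic}. For contracted plabic
trees and forests the proof is the same with $G=0$, so that only the first term
on the right of \eqref{eq:xA} remains. Thus
\eqref{eq:tree}--\eqref{eq:coeff} hold for them with
$C(x)=x(1-x^2yq^2)/\bigl((1+xq)(1+xyq)\bigr)$, which recovers the plabic
enumeration in \cite{MW}.
\end{remark}

\section{The Momentum Amplituhedron}\label{sec:momentum}

Let $2\le k\le n-2$. The conjecture of \cite{FLM}, as formulated in
\cite[Section~5]{MW}, is that the strata of $\M_{n,k}$, including its interior,
correspond to the contracted Grassmannian forests of type $(k,n)$, with
dimension given by $\dim_\M$. It is also conjectured in \cite{MW} that the
strata are the cells of a regular CW decomposition. We do not address these
conjectures. Granting them, $[x^ny^k]\Gf$ is the rank generating function of
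$\M_{n,k}$, and the following unconditional identity says that $\M_{n,k}$ has
Euler characteristic $1$. It was obtained in \cite{MW} by solving a quadratic
equation, a step which can be skipped.

\begin{corollary}[\cite{MW}]
For $0\le k\le n$, the sum of $(-1)^{\dim_\M(F)}$ over the contracted
Grassmannian forests $F$ of type $(k,n)$ is $1$.
\end{corollary}

\begin{proof}
Set $q=-1$. Then $C(x)=x/\bigl((1-x)(1-xy)\bigr)$, so $A=x(1-A)(1-yA)$.
Together with \eqref{eq:GA}, this gives
\[
A\,(1+\Gt)=A+x(1+y)A-xyA^2=x.
\]
Thus $x/(1+\Gt)=A$, and \eqref{eq:forest} becomes $x\,\Gf=A\inv=C$. Hence
\[
\Gf=\frac1{(1-x)(1-xy)}=\sum_{0\le k\le n}x^ny^k.\qedhere
\]
\end{proof}

\appendix
\section{Data}\label{sec:data}

The equations $W=q(A-W)A$ and $B=yq(A-B)A$, together with the series for $G$,
determine the coefficients recursively. The first of them are as follows.
\[
\begin{array}{cccc}
\toprule
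n&[x^n]W&[x^n]B&[x^n]G\\
\midrule
2&q&yq&0\\
3&(1+2y)q^2&(2y+y^2)q^2&yq^3\\
4&(1+7y+3y^2)q^3+2yq^4&(3y+7y^2+y^3)q^3+2y^2q^4&(y+y^2)(3q^4+q^5)\\
\bottomrule
\end{array}
\]
Substituting $A=x+W+B+G$ into \eqref{eq:GA} and \eqref{eq:first} gives
\begin{align*}
[x^4y^2]\,\Gf&=q^4+4q^3+10q^2+12q+6,\\
[x^5y^2]\,\Gf&=q^6+5q^5+15q^4+30q^3+40q^2+30q+10,
\end{align*}
in agreement with the table in \cite[Appendix~A]{MW}.

\begin{thebibliography}{DFLP}

\bibitem[AAK]{AAK}
M.~H. Albert, M.~D. Atkinson and M.~Klazar,
\emph{The enumeration of simple permutations},
J. Integer Seq. \textbf{6} (2003), Article 03.4.4. arXiv:math/0304213.

\bibitem[AT]{AT}
N.~Arkani-Hamed and J.~Trnka,
\emph{The amplituhedron}, JHEP \textbf{10} (2014), 030.

\bibitem[DFLP]{DFLP}
D.~Damgaard, L.~Ferro, T.~{\L}ukowski and M.~Parisi,
\emph{The momentum amplituhedron}, JHEP \textbf{08} (2019), 042.
arXiv:1905.04216.

\bibitem[FLM]{FLM}
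L.~Ferro, T.~{\L}ukowski and R.~Moerman,
\emph{From momentum amplituhedron boundaries to amplitude singularities and
back}, JHEP \textbf{07} (2020), 201. arXiv:2003.13704.

\bibitem[FLZ]{FLZ}
S.~Fu, Z.~Lin and J.~Zeng,
\emph{On two unimodal descent polynomials},
Discrete Math. \textbf{341} (2018), 2616--2626. arXiv:1507.05184.

\bibitem[Ges]{Ges}
I.~M. Gessel, \emph{Lagrange inversion},
J. Combin. Theory Ser. A \textbf{144} (2016), 212--249.

\bibitem[Moe]{Moe}
R.~Moerman,
\emph{Positive geometries for scattering amplitudes in momentum space},
2023. arXiv:2306.05287.

\bibitem[MW]{MW}
R.~Moerman and L.~K. Williams,
\emph{Grass(mannian) trees and forests: Variations of the exponential formula,
with applications to the momentum amplituhedron},
Combinatorial Theory \textbf{3} (2023), no.~1, \#10. arXiv:2112.02061.

\bibitem[NS]{NS}
A.~Nica and R.~Speicher,
\emph{Lectures on the combinatorics of free probability},
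Cambridge University Press, 2006.

\bibitem[Pos]{Pos}
A.~Postnikov,
\emph{Positive Grassmannian and polyhedral subdivisions},
Proceedings of the ICM, 2018. arXiv:1806.05307.

\bibitem[PSW]{PSW}
M.~Parisi, M.~Sherman-Bennett and L.~Williams,
\emph{The $m=2$ amplituhedron and the hypersimplex: signs, clusters,
triangulations, Eulerian numbers}, 2021. arXiv:2104.08254.

\bibitem[Spe]{Spe}
R.~Speicher,
\emph{Multiplicative functions on the lattice of non-crossing partitions and
free convolution}, Math. Ann. \textbf{298} (1994), 611--628.

\bibitem[SW]{SW}
E.~Surya and L.~Warnke,
\emph{Lagrange inversion formula by induction},
Amer. Math. Monthly \textbf{130} (2023). arXiv:2305.17576.

\end{thebibliography}

\end{document}
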